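# The Gravitational-Wave Angular Power Spectrum in the Dirty-Map Space without a Multipole Cutoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for anisotropy in the stochastic gravitational-wave background truncate the sky at a multipole $\ell_{max}$. They then either regularize an ill-conditioned Fisher matrix or fit a model to the dirty map, an approach recently demonstrated up to $\ell_{max}=10$. We prove that the LIGO Hanford–Livingston baseline needs no cutoff, regularization or spectrum model. Every multipole $A_\ell$ of a statistically isotropic sky has an exactly unbiased dirty-space estimator, with no leakage from any other multipole. Its noise variance is the least possible for an unbiased estimator. Up to factors independent of $\ell$ and of observing time, it equals the value $2N_\ell^2/(2\ell+1)$ for an ideal instrument with the same noise spectrum $N_\ell$ and no mode coupling. This upper bound holds, with the quadrupolar antenna patterns included, for every generic baseline inclined by less than $45^\circ$ to the equatorial plane. The angle is sharp: if all baselines are steeper, no $A_\ell$ has an unbiased estimator of finite variance. By contrast, the variance of every clean-map coefficient diverges with $\ell_{max}$ unless some baseline is exactly parallel to the equatorial plane. The results are analytic and assume continuous sampling in frequency and sidereal time.

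## I. Introduction

Since the first detection of gravitational waves (GWs) [1], ground-based interferometers have also been used to search for the stochastic GW background (SGWB) produced by unresolved sources [2]. These sources follow the distribution of matter, so the background should be slightly anisotropic and correlated with electromagnetic (EM) tracers such as galaxy counts [3].

The standard search cross-correlates pairs of detectors as the Earth rotates and expands the sky in spherical harmonics [4, 5]. It yields a "dirty" map, which is the sky convolved with a Fisher matrix. Limits on the angular power spectrum and on the SGWB-EM cross-spectrum have been obtained by truncating this matrix and regularizing its inverse [6, 7]. Larger cutoffs have been explored [8, 9], but regularization biases the result, and so can a mismatched cutoff [10].

Floden, Granados and Mandic [11] avoid the inversion by convolving a model spectrum with the detector response and fitting it to the spectrum of the dirty map. In simulations they recover one parameter for sufficiently strong signals, up to $\ell_{max}=10$. They use a Gaussian approximation to the likelihood and Monte Carlo covariances, and their skies contain no power above the cutoff.

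Power above the cutoff does matter. For pulsar timing arrays it leaks into the recovered multipoles [12], and the latest treatment raises the cutoff and partially debiases the spectrum at the cost of a growing variance [13]. To our knowledge, it has not been established whether a GW detector network can remove this bias completely while keeping the variance finite.

We answer this question for ground-based networks. At finite cutoff our estimator is the familiar quadratic, or deconvolved pseudo-spectrum, estimator of cosmic microwave background analysis [14, 15]. A known rule there is that deconvolution succeeds when every angular separation is sampled [16, 17], and this rule suggests the threshold that we find. It does not establish it, because an interferometer measures band-limited integrals over the sky, weighted by antenna patterns. Our contributions are a bound for this response that is uniform in the cutoff, its sharpness, and the corresponding impossibility results.

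Section II sets up the data model and shows why the clean space requires a cutoff. Section III constructs the dirty-space estimators, Section IV states the main results, and Section V concludes. Derivations are in the appendices.

## II. Inference in the Clean Space

### A. Detector Response

A baseline has length $d$ and unit direction $\mathbf s$ in the Earth-fixed frame. Let $\delta$ be the inclination of $\mathbf s$ to the equatorial plane, and let $R_\phi$ be the rotation about the Earth's axis through the sidereal angle $\phi$. With $k=2\pi fd/c$ and real spherical harmonics, the overlap reduction functions for an unpolarized background are [4, 5]

$$
\gamma_{\ell m}(k,\phi)=\int d^2n\,g(\mathbf n)\,e^{ik\mathbf n\cdot\mathbf s}\,Y_{\ell m}(R_\phi\mathbf n). \tag{1}
$$

A detector with arm directions $\mathbf X,\mathbf Y$ has tensor $D=(\mathbf{XX}^T-\mathbf{YY}^T)/2$. The polarization-averaged product of the two antenna patterns is

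$$
g(\mathbf n)=\operatorname{tr}(D_1D_2)-2\,\mathbf n^TD_1D_2\mathbf n+g_4(\mathbf n),\qquad g_4(\mathbf n)=\frac12\prod_{i=1}^4\mathbf n\cdot\mathbf u_i , \tag{2}
$$

where the $\mathbf u_i$ are the four arm bisectors $(\mathbf X\pm\mathbf Y)/\sqrt2$. Since $g$ is even, $\gamma_{\ell m}$ is real for even $\ell$ and imaginary for odd $\ell$.

For a network of baselines $I$, the Fisher matrix is

$$
\Gamma_{\ell m,\ell'm'}=\sum_I\int dk\,d\phi\;W_I(k,\phi)\operatorname{Re}\!\left[\gamma^{I*}_{\ell m}\gamma^I_{\ell'm'}\right]. \tag{3}
$$

The weight $W_I$ is the observing time per unit sidereal angle multiplied by the usual factor $H^2(f)/(P_1P_2)$, where $H$ is the signal's frequency spectrum and $P_{1,2}$ are the detector noise spectra. We assume that $W_I$ is bounded and vanishes outside a compact range of $k>0$.

As in Ref. [11], the dirty map of a sky with coefficients $a_{\ell m}$ is

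$$
\hat x=\Gamma a+\text{noise}, \tag{4}
$$

where the noise is Gaussian, independent of the sky, and has covariance $\Gamma$. We do not truncate the sky. We assume only statistical isotropy of its second moments, $\langle a_{\ell m}a_{\ell'm'}\rangle=A_\ell\delta_{\ell\ell'}\delta_{mm'}$, and write $S$ for this diagonal matrix.

The noise spectrum of Ref. [18] is

$$
N_\ell^{-1}=\frac1{2\ell+1}\sum_m\Gamma_{\ell m,\ell m}. \tag{5}
$$

We require $\sum_\ell(2\ell+1)A_\ell/N_\ell<\infty$. Any polynomially bounded spectrum qualifies, because $N_\ell^{-1}$ decays faster than exponentially (Appendix B). If $\Gamma$ were diagonal with entries $N_\ell^{-1}$, the noise variance of $A_\ell$ would be $2N_\ell^2/(2\ell+1)$ [19]. We use this value as a benchmark.

### B. The Clean Map

Write $L=\ell_{max}$, and let $\Gamma_L$ be the truncated Fisher matrix. The unregularized clean map has variances $(\Gamma_L^{-1})_{\ell m,\ell m}$. We count such a variance as infinite if $\gamma_{\ell m}$ is a linear combination of the other retained responses.

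**Proposition 1.** *If no baseline has $\delta=0$, then $(\Gamma_L^{-1})_{\ell m,\ell m}\to\infty$ as $L\to\infty$, for every fixed $\ell$ and $m$.*

The proof is in Appendix D. For such a network, even the lowest clean-map coefficients cannot be freed from leakage at finite variance.

## III. Inference in the Dirty Space

### A. SGWB Angular Power Spectrum in the Dirty Space

Define

$$
U_\ell=\sum_m\left(\hat x_{\ell m}^2-\Gamma_{\ell m,\ell m}\right),\qquad M_{\ell\ell'}=\sum_{m,m'}\Gamma_{\ell m,\ell'm'}^2 . \tag{6}
$$

Then $U_\ell/(2\ell+1)$ is the dirty spectrum of Ref. [11], and $\langle U_\ell\rangle=\sum_{\ell'}M_{\ell\ell'}A_{\ell'}$. For pure noise, $\operatorname{Cov}(U_\ell,U_{\ell'})=2M_{\ell\ell'}$.

Let $M_L$ be the block of $M$ with $\ell,\ell'\le L$. We invert this $(L+1)\times(L+1)$ matrix instead of $\Gamma_L$:

$$
\hat A_\ell^{(L)}=\sum_{\ell'\le L}(M_L^{-1})_{\ell\ell'}U_{\ell'} . \tag{7}
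$$

The noise variance of this estimator is

$$
V_\ell(L)=2(M_L^{-1})_{\ell\ell}=\frac{2}{\min\{c^TM_Lc:\ c_\ell=1\}} . \tag{8}
$$

The last expression also defines $V_\ell(L)$ when $M_L$ is singular. It is nondecreasing in $L$, and we call its limit $V_\ell$. Let $\sigma$ be the largest eigenvalue of $\Gamma^{1/2}S\Gamma^{1/2}$, which is the signal-to-noise power ratio of the loudest mode.

**Proposition 2.** *Any estimator of $A_\ell$ that is unbiased for all Gaussian skies has noise-only variance at least $V_\ell$. If $V_\ell<\infty$ and every $M_L$ is invertible, then:*

*(a) $\hat A^{(L)}_\ell$ converges in mean to an estimator $\hat A_\ell$, and $\langle\hat A_\ell\rangle=A_\ell$ whether or not the sky is Gaussian.*

*(b) The noise-only variance of $\hat A_\ell$ is $V_\ell$. For a Gaussian sky its variance, including cosmic variance, is at most $(1+\sigma)^2V_\ell$.*

*(c) At finite $L$ the leakage obeys*

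$$
\left|\langle\hat A_\ell^{(L)}\rangle-A_\ell\right|\le\sqrt{V_\ell(L)/2}\,\sum_{\ell'>L}A_{\ell'}\sqrt{M_{\ell'\ell'}} . \tag{9}
$$

Appendix A derives these statements by standard arguments. None of them approximates the distribution of $U_\ell$ as Gaussian. They reduce the problem to deciding whether $V_\ell$ is finite, and how large it is.

For strong signals one may reweight with a fiducial spectrum $\bar S$, as in Ref. [14]. One replaces $\hat x$ and $\Gamma$ by $(1+\Gamma\bar S)^{-1}\hat x$ and $(1+\Gamma\bar S)^{-1}\Gamma$, and estimates the difference from the fiducial spectrum. The result remains unbiased, and it has the least possible variance for a Gaussian sky with $S=\bar S$. That variance lies between $V_\ell$ and $(1+\sigma)^2V_\ell$, so its finiteness does not depend on the signal strength.

### B. SGWB-EM Angular Cross-Power Spectrum in the Dirty Space

The cross-power case is elementary for a full-sky tracer, provided that the tracer is not convolved with $\Gamma$. Let its coefficients $b_{\ell m}$ have spectrum $B_\ell$ and cross-spectrum $C_\ell$ with the SGWB. Since $\langle\hat x_{\ell m}b_{\ell m}\rangle=\Gamma_{\ell m,\ell m}C_\ell$, the estimator

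$$
\hat C_\ell=\frac{N_\ell}{2\ell+1}\sum_m\hat x_{\ell m}b_{\ell m} \tag{10}
$$

is unbiased with no cutoff. For jointly Gaussian fields, Wick's theorem gives

$$
\operatorname{var}\hat C_\ell=\frac{N_\ell B_\ell}{2\ell+1}+\frac{N_\ell^2}{(2\ell+1)^2}\Big[B_\ell\sum_{\ell'}M_{\ell\ell'}A_{\ell'}+M_{\ell\ell}C_\ell^2\Big]. \tag{11}
$$

The difficulty therefore lies in the auto-power case, to which we now turn.

## IV. Results

### A. Baselines Inclined by Less Than 45°

We call a baseline *admissible* if:

1. $|\delta|<45^\circ$.
2. No arm bisector is perpendicular to the baseline or parallel to the Earth's axis.
3. Its own matrix $M_3$ is nonsingular.
4. Its weight is bounded below by a positive constant for all $\phi$ and all $k\in[k_1,k_2]$, where $k_2$ is the top of its band and $0<k_1<k_2$.

Condition 2 is generic. Condition 3 is already needed to separate the multipoles at $\ell_{max}=3$. Condition 4 asks that every sidereal time be observed on some day of the run.

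**Theorem 1.** *Let a network contain an admissible baseline, and let $N_\ell$ be that baseline's noise spectrum. There is a constant $\kappa>0$ such that every finitely supported real sequence $c$ satisfies*

$$
c^TMc\ \ge\ \kappa\sum_\ell\frac{2\ell+1}{N_\ell^2}\,c_\ell^2 . \tag{12}
$$

*Hence every $M_L$ is invertible, and for all $\ell\le L$,*

$$
V_\ell(L)\le V_\ell\le\frac1\kappa\,\frac{2N_\ell^2}{2\ell+1}. \tag{13}
$$

*If the network consists of this baseline alone and $\delta\neq0$, then also $V_\ell\ge\kappa'\,2N_\ell^2/(2\ell+1)$ for all $\ell$, with $\kappa'>0$. Both constants are unchanged when the weight is rescaled.*

The proof is in Appendices B and C. Equation (12) says that the normalized matrix $M_L$ has its eigenvalues bounded away from zero, uniformly in $L$. Marginalizing over infinitely many other multipoles thus costs only a constant factor relative to an instrument with no mode coupling.

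The Hanford–Livingston baseline has $|\delta|=27^\circ$, and Appendix E verifies conditions 2 and 3 for it. With full sidereal coverage, every $A_\ell$ therefore has an unbiased, leakage-free estimator of finite variance in any network containing this pair. Proposition 1 applies to the pair as well. It determines the spectrum in this sense even though it determines no single $a_{\ell m}$.

The mechanism is simplest for isotropic antennas, $g=1$, with stationary noise. The covariance of two measurements is then proportional to

$$
\sum_\ell A_\ell(2\ell+1)\,j_\ell(k)\,j_\ell(k')\,P_\ell(\cos\Theta),
$$

where $\Theta$ is the angle between the two positions of the baseline. Rotation supplies all angles up to $180^\circ-2|\delta|$. The real and imaginary parts of the data separate even from odd $\ell$, and Legendre polynomials of one parity are orthogonal on $0\le\Theta\le90^\circ$. That range is covered exactly when $|\delta|\le45^\circ$. Since $|d\cos\Theta/d\phi|\le1$, orthogonality then gives Eq. (12) with $\kappa=1/\pi$. Real antenna patterns destroy this orthogonality, and Appendix C supplies the estimate that replaces it.

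### B. Baselines Inclined by More Than 45°

**Theorem 2.** *If every baseline of a network has $|\delta|>45^\circ$, then $V_\ell=\infty$ for every $\ell$. No $A_\ell$ then has an unbiased estimator of finite variance.*

The proof is in Appendix D. The failure is not confined to unbiased estimators. By Eq. (8), there are finitely supported $c$ with any prescribed $c_\ell$ and arbitrarily small $c^TMc$. The positive and negative parts of $c$ are two nonnegative spectra that differ by $c_\ell$ at multipole $\ell$. For Gaussian skies, the Kullback–Leibler divergence between their data distributions is at most $c^TMc/2$ (Appendix A). Only prior information about the other multipoles can distinguish them.

The spectrum $N_\ell$ does not depend on the inclination when the noise is stationary [18]. Forecasts based on $N_\ell$ alone therefore miss this threshold, although Theorem 1 justifies them up to a constant below it.

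## V. Conclusion

Dirty-space inference can be extended from the one-parameter fits with $\ell_{max}\le10$ of Ref. [11] to unbiased estimation of the entire spectrum, with no cutoff on the sky. For the LIGO baseline the estimator has the least possible variance, and we have determined that variance up to constant factors at every multipole. Whether such an estimator exists is decided, for generic baselines, by a threshold inclination of $45^\circ$.

These results have limits. The constant $\kappa$ comes from a compactness argument. We have no numerical value for it with real antenna patterns, and it may be small. We have run no simulations, although Eqs. (8) and (9) can be evaluated for an observing run directly from its Fisher matrix. The results do not evade diffraction, since $N_\ell$ grows faster than exponentially at high $\ell$. We have not settled the case $|\delta|=45^\circ$ for real antennas.

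We have also assumed statistical isotropy, continuous sampling, and the noise model of Eq. (4), which omits temporal shot noise. A natural next step is to combine Eq. (7) with cross-correlation between different observing intervals, which removes the shot-noise bias [20].

## Appendix A: Dirty-space estimators

Regard the cross-spectra as a vector $\mathsf d=\mathcal Ra+\mathsf n$ in the real Hilbert space with inner product $\sum_I\int W_I\operatorname{Re}(u^*v)$. Here $\mathcal R$ has columns $\gamma_{\ell m}$ and $\mathsf n$ is unit white noise. Then $\hat x=\mathcal R^T\mathsf d$ and $\Gamma=\mathcal R^T\mathcal R$.

Let $\Pi_\ell$ project onto multipole $\ell$, and put $G_\ell=\mathcal R\Pi_\ell\mathcal R^T$. Then

$$
U_\ell=\mathsf d^TG_\ell\mathsf d-\operatorname{tr}G_\ell,\qquad M_{\ell\ell'}=\operatorname{tr}(G_\ell G_{\ell'}).
$$

The second moment of the data is $\Sigma=1+\sum_\ell A_\ell G_\ell$, and $1\preceq\Sigma\preceq1+\sigma$. Operator norms below are Hilbert–Schmidt norms.

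*Lower bound.* Take a Gaussian sky with $A_{\ell'}=\epsilon$ and no other power. Let $\Gamma'$ and $\hat x'$ be the $\ell'$ blocks of $\Gamma$ and $\hat x$. The likelihood ratio relative to pure noise is

$$
\det(1+\epsilon\Gamma')^{-1/2}\exp\!\left[\tfrac\epsilon2\,\hat x'^T(1+\epsilon\Gamma')^{-1}\hat x'\right]=1+\tfrac\epsilon2U_{\ell'}+o(\epsilon)
$$

in mean square. An unbiased estimator $T$ of finite variance therefore satisfies $\langle TU_{\ell'}\rangle=2\delta_{\ell\ell'}$ under pure noise. For any $c$ with $c_\ell=1$, the Cauchy–Schwarz inequality gives $4\le2\,c^TMc\,\operatorname{var}T$. Hence $\operatorname{var}T\ge V_\ell$.

*Convergence.* Put $Q_L=\sum_{\ell'\le L}(M_L^{-1})_{\ell\ell'}G_{\ell'}$, so that $\hat A_\ell^{(L)}=\mathsf d^TQ_L\mathsf d-\operatorname{tr}Q_L$. We have $\operatorname{tr}(Q_LG_{\ell'})=\delta_{\ell\ell'}$ for $\ell'\le L$, and $\|Q_L\|^2=V_\ell(L)/2$. The bias is $\sum_{\ell'>L}A_{\ell'}\operatorname{tr}(Q_LG_{\ell'})$, so Cauchy–Schwarz gives Eq. (9). Its right side tends to zero because $\sqrt{M_{\ell\ell}}\le(2\ell+1)/N_\ell$.

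For $L'>L$, the difference $\Delta=Q_{L'}-Q_L$ is orthogonal to $Q_L$. Thus $2\|\Delta\|^2=V_\ell(L')-V_\ell(L)$, and $Q_L$ converges. Expanding $\mathsf d$ into signal and noise gives

$$
\left\langle|\mathsf d^T\Delta\mathsf d-\operatorname{tr}\Delta|\right\rangle\le\|\Delta\|\left(E+2\sqrt E+\sqrt2\right),\qquad E=\langle|\mathcal Ra|^2\rangle<\infty .
$$

This proves (a). For Gaussian data, the quadratic form with kernel $Q$ has variance $2\operatorname{tr}(Q\Sigma Q\Sigma)\le2(1+\sigma)^2\|Q\|^2$, with equality for pure noise. This proves (b).

*Reweighting.* The same arguments apply to the whitened data $\bar\Sigma^{-1/2}\mathsf d$. The form $c^TMc$ becomes $\|\bar\Sigma^{-1/2}(\sum c_\ell G_\ell)\bar\Sigma^{-1/2}\|^2$, which lies between $(1+\sigma)^{-2}c^TMc$ and $c^TMc$.

*Two spectra.* If $\Sigma_+-\Sigma_-=\Delta=\sum c_\ell G_\ell$, the sum of the two Kullback–Leibler divergences is $\frac12\operatorname{tr}(\Sigma_-^{-1}\Delta\Sigma_+^{-1}\Delta)\le\frac12c^TMc$.

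## Appendix B: The covariance kernel

Put $\Lambda=\ell+\frac12$ and $\mathcal D=g(i\nabla)$. The plane-wave expansion gives

$$
\gamma_{\ell m}=4\pi i^\ell\,\mathcal D\left[j_\ell(r)Y_{\ell m}(R_\phi\hat{\mathbf r})\right]_{\mathbf r=k\mathbf s}. \tag{B1}
$$

By the addition theorem, $K^{IJ}_\ell=\sum_m\gamma^I_{\ell m}(k,\phi)\gamma^{J*}_{\ell m}(k',\phi')$ is the real function

$$
K_\ell^{IJ}=8\pi\Lambda\,\mathcal D^I_{\mathbf r}\mathcal D^J_{\mathbf r'}\left[j_\ell(r)j_\ell(r')P_\ell(\omega)\right],\qquad\omega=R_\phi\hat{\mathbf r}\cdot R_{\phi'}\hat{\mathbf r}', \tag{B2}
$$

evaluated at $\mathbf r=k\mathbf s_I$ and $\mathbf r'=k'\mathbf s_J$. The matrix $M$ does not couple opposite parities, so we restrict $c$ to one parity from now on. Inserting Eq. (3) in Eq. (6) then gives

$$
c^TMc=\sum_{I,J}\int dk\,d\phi\,dk'\,d\phi'\;W_IW_J\Big(\sum_\ell c_\ell K_\ell^{IJ}\Big)^2 . \tag{B3}
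$$

Every term is nonnegative, so it suffices to prove Eq. (12) for a single baseline.

For one baseline we write $K_\ell(k,k',\phi)$, where $\phi\in[-\pi,\pi]$ now denotes the difference of sidereal angles. The angle $\Theta$ between $\mathbf s$ and $R_\phi\mathbf s$ obeys

$$
\sin(\Theta/2)=\cos\delta\,|\sin(\phi/2)|,\qquad 0\le\Theta\le\pi-2|\delta|,\qquad|d\Theta/d\phi|\le1 .
$$

Define

$$
\rho_\ell(k)=\frac{\Lambda^4k^{\ell-4}}{(2\ell+1)!!},\qquad K_\ell=8\pi\Lambda\,\rho_\ell(k)\rho_\ell(k')\,\hat K_\ell,\qquad r_\ell=\frac{\rho_\ell(k_2)^2}{\Lambda}.
$$

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants independent of $\ell$, $\phi$, and $k,k'$ in the band. Over $[k_1,k_2]$ or over the whole band,

$$
\int\rho_\ell^2\,dk\asymp r_\ell,\qquad\int(k_2-k)^2\rho_\ell^2\,dk\lesssim r_\ell/\Lambda^2 . \tag{B4}
$$

Since $g$ has degree four, only orders $|l-\ell|\le4$ of the plane-wave expansion contribute to $\gamma_{\ell m}$. Also $|j_l(k)|\le|k|^le^{|k|}/(2l+1)!!$. Hence $K_\ell$ is entire in $k$ and $k'$, and for $k_0$ in the band,

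$$
|K_\ell|\lesssim\Lambda\rho_\ell(k_0)^2\quad\text{for complex }|k|,|k'|\le k_0 . \tag{B5}
$$

In particular,

$$
\frac{2\ell+1}{N_\ell}=\int W\,K_\ell(k,k,0)\,dk\,d\phi\lesssim\Lambda r_\ell . \tag{B6}
$$

**Lemma 1.** *Let $|\delta|<\pi/2$ and $y=\Lambda\Theta$. For $\Theta$ bounded away from $\pi$,*

$$
\hat K_\ell=\sum_{0\le q\le j\le8}t_{jq}(\Theta)\frac{J_j(y)}{y^q}+O\!\left(\Lambda^{-1}(1+y)^{-1/2}\right). \tag{B7}
$$

*The $t_{jq}$ are real, bounded, independent of $\ell,k,k'$, and smooth on $[0,\pi-2|\delta|)$. They satisfy $t_{jq}(0)=0$ when $j-q$ is odd. Moreover,*

$$
\alpha(\Theta)\equiv\sum_j(-i)^jt_{j0}=\Big(\frac{\Theta}{\sin\Theta}\Big)^{1/2}g_4(\mathbf s-i\mathbf e_+)\,g_4(\mathbf s-i\mathbf e_-), \tag{B8}
$$

*where $\mathbf e_\pm=(R_{\pm\phi}\mathbf s-\mathbf s\cos\Theta)/\sin\Theta$ are real unit vectors.*

*Proof.* We use two asymptotic formulas. The power series of $j_\ell$ gives

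$$
j_\ell^{(a)}(k)=\frac{k^\ell}{(2\ell+1)!!}\Big(\frac\Lambda k\Big)^a\left[1+O(\Lambda^{-1})\right].
$$

The Hilb-type formula for Jacobi polynomials (Ref. [21], Theorem 8.21.12), applied to $P_\ell^{(j)}\propto P^{(j,j)}_{\ell-j}$, gives

$$
\frac{\sin^j\Theta}{\Lambda^j}P_\ell^{(j)}(\cos\Theta)=\Big(\frac{\Theta}{\sin\Theta}\Big)^{1/2}J_j(y)+O\!\left(\frac{\min(y^j,y^{-1/2})}{\Lambda}\right). \tag{B9}
$$

Expand Eq. (B2) by the chain rule. Each term is $j_\ell^{(a)}(k)j_\ell^{(a')}(k')P_\ell^{(j)}(\cos\Theta)$ times a real trigonometric polynomial in $\phi$. That polynomial contains $j$ factors that are derivatives of $\omega$. Suppose that $q$ of these factors have order two or more. There are at most eight derivatives in all, so $a+a'+j+q\le8$.

The first derivatives of $\omega$ are $\mathbf e_+\sin\Theta/k$ and $\mathbf e_-\sin\Theta/k'$. The polynomial therefore vanishes to order $j-q$ at $\phi=0$. By the two asymptotic formulas, the term contributes

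$$
\Lambda^{a+a'+j+q-8}\,t\;J_j(y)/y^q
$$

to $\hat K_\ell$, with $t$ bounded, up to the error in Eq. (B7). Terms with $a+a'+j+q<8$ belong to that error. The others come from $g_4$ alone, and by homogeneity their $t$ does not depend on $k$ or $k'$.

Since $K_\ell(k,k',-\phi)=K_\ell(k',k,\phi)$, we may average the expansions at $\pm\phi$. This replaces each polynomial by its even part, which vanishes to one higher order when $j-q$ is odd. Smoothness follows because $|\phi|$ is a smooth function of $\Theta$ on the stated interval.

Finally, the leading terms with $q=0$ arise by substituting $\nabla_{\mathbf r}\to\mathbf s\,\partial_k+k^{-1}\mathbf e_+\sin\Theta\,\partial_\omega$ in $g_4$, and likewise for $\mathbf r'$. This gives Eq. (B8). ∎

Condition 2 now gives

$$
|\alpha(\Theta)|\ge\tfrac14\prod_i(\mathbf s\cdot\mathbf u_i)^2>0 . \tag{B10}
$$

Also $\alpha(0)$ is real and positive, because $\mathbf e_-=-\mathbf e_+$ in the limit $\Theta\to0$.

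## Appendix C: Proof of Theorem 1

We use the standard compactness–uniqueness strategy. We first prove the inequality up to a weaker norm and then remove that norm.

### 1. An estimate at fixed frequencies

By condition 1, we can fix $\Theta_1$ with $\pi/2<\Theta_1<\pi-2|\delta|$. For a finitely supported real sequence $\beta$ of one parity, put

$$
F=\sum_\ell\beta_\ell\Lambda^{1/2}\hat K_\ell,\qquad\|\beta\|^2=\sum_\ell\beta_\ell^2,\qquad|\beta|_*=\sum_\ell|\beta_\ell|/\Lambda .
$$

**Lemma 2.** *Uniformly in $k,k'\in[k_1,k_2]$,*

$$
\|\beta\|^2\lesssim\int_0^{\Theta_1}F^2\,d\Theta+|\beta|_*^2 . \tag{C1}
$$

*Proof.* Let $\|F\|^2$ denote the integral in Eq. (C1). Define

$$
f=\sum_\ell\beta_\ell\Lambda^{1/2}J_0(\Lambda\Theta),\qquad h=\sqrt{2/\pi}\sum_\ell\beta_\ell e^{i(\Lambda\Theta-\pi/4)} .
$$

Because $\beta$ has one parity, $\int_0^\pi|h|^2d\Theta=2\|\beta\|^2$. Legendre orthogonality on $[0,\pi/2]$, together with Eq. (B9) for $j=0$, gives

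$$
\int_0^{\pi/2}f^2\,\Theta\,d\Theta\ge\tfrac14\|\beta\|^2-C|\beta|_*^2 . \tag{C2}
$$

We bound this integral from above, splitting it at a small angle $\eta<1/2$. Constants $C$ do not depend on $\eta$, while constants $C_\eta$ may. We will use the bound, valid for all $y>0$,

$$
J_j(y)=\sqrt{2/(\pi y)}\operatorname{Re}\left[(-i)^je^{i(y-\pi/4)}\right]+O(y^{-3/2}). \tag{C3}
$$

*Away from $\Theta=0$.* On $[\eta/2,\Theta_1]$, Eqs. (B7) and (C3) give

$$
\Theta^{1/2}F=\operatorname{Re}(\alpha h)+O(C_\eta|\beta|_*),\qquad\Theta^{1/2}f=\operatorname{Re}h+O(C_\eta|\beta|_*).
$$

Choose a smooth $0\le\chi_1\le1$, supported in $(\eta/2,\Theta_1)$ and equal to one on $[\eta,\pi/2]$. Then

$$
\int\chi_1|\alpha|^2|h|^2=2\int\chi_1(\operatorname{Re}\alpha h)^2-\operatorname{Re}\int\chi_1\alpha^2h^2 .
$$

The function $h^2$ contains only the frequencies $\Lambda+\Lambda'$. Two integrations by parts bound the last integral by $C_\eta\sum|\beta_\ell\beta_{\ell'}|(\Lambda+\Lambda')^{-2}\le C_\eta|\beta|_*^2$. With Eq. (B10), we obtain

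$$
\int_\eta^{\pi/2}f^2\,\Theta\,d\Theta\le C\|F\|^2+C_\eta|\beta|_*^2 . \tag{C4}
$$

*Near $\Theta=0$.* Put

$$
\mathcal B(y)=\sum_{j,q}t_{jq}(0)\,J_j(y)/y^q,\qquad F_0=\sum_\ell\beta_\ell\Lambda^{1/2}\mathcal B(\Lambda\Theta).
$$

We have $t_{jq}(\Theta)-t_{jq}(0)=O(\Theta)$. For $q\ge1$, this difference contributes $O(\Lambda^{-1}y^{-1/2})$ to Eq. (B7). For $q=0$, we apply Eq. (C3), whose remainder contributes the same order. Hence

$$
F=F_0+\Theta^{-1/2}\operatorname{Re}\left[(\alpha-\alpha(0))h\right]+O\!\left(\Theta^{-1/2}|\beta|_*\right). \tag{C5}
$$

Let $E_j=J_j(y)/y^j$ and $\vartheta=y\,d/dy=\Theta\,d/d\Theta$. The Bessel recurrences read

$$
y^2E_j=2(j-1)E_{j-1}-E_{j-2},\qquad(\vartheta+2j)E_j=E_{j-1}.
$$

Only even $j-q$ occur in $\mathcal B$, so the first recurrence gives $\mathcal B=\sum_{j=0}^8\mu_jE_j$. Comparing the behavior at large $y$ shows that $\mu_0=\alpha(0)>0$. Put $v=\sum_\ell\beta_\ell\Lambda^{1/2}E_8(\Lambda\Theta)$. The second recurrence gives

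$$
F_0=p(\vartheta)v,\qquad f=p_0(\vartheta)v,
$$

where

$$
p(z)=\sum_{j=0}^8\mu_j\prod_{i=j+1}^8(z+2i),\qquad p_0(z)=\prod_{i=1}^8(z+2i).
$$

Both polynomials have degree exactly eight. Choose $\lambda\in(0,1)$ so that $p$ has no zero on the line $\operatorname{Re}z=-(1+\lambda)/2$. Then $p_0/p$ is bounded on that line. Plancherel's theorem for the Mellin transform therefore gives

$$
\int_0^\infty|p_0(\vartheta)\psi|^2\,\Theta^\lambda d\Theta\le C\int_0^\infty|p(\vartheta)\psi|^2\,\Theta^\lambda d\Theta \tag{C6}
$$

for every smooth $\psi$ of compact support in $[0,\infty)$.

Take $\psi=\chi v$, where $0\le\chi\le1$ is smooth, equals one on $[0,\eta]$, and vanishes beyond $2\eta$. The commutator $[p(\vartheta),\chi]v$ is supported in $[\eta,2\eta]$ and involves only $\vartheta^iv$ with $i\le7$. These are combinations of the sums $\sum\beta_\ell\Lambda^{1/2}E_j(\Lambda\Theta)$ with $j\ge1$, each of which is at most $C_\eta|\beta|_*$ there.

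Since $\Theta\le\Theta^\lambda$ on $[0,\eta]$, Eqs. (C6) and (C5) yield

$$
\begin{aligned}
\int_0^\eta f^2\,\Theta\,d\Theta&\le C\int_0^{2\eta}F_0^2\,\Theta^\lambda d\Theta+C_\eta|\beta|_*^2\\
&\le C\|F\|^2+C\eta\|\beta\|^2+C_\eta|\beta|_*^2 .
\end{aligned} \tag{C7}
$$

The last step uses $\Theta^{\lambda-1}|\alpha-\alpha(0)|^2\le C\eta$ on $[0,2\eta]$ and the integrability of $\Theta^{\lambda-1}$.

Add Eqs. (C4) and (C7), compare with Eq. (C2), and choose $\eta$ so that $C\eta<1/8$. ∎

### 2. Removing the weaker norm

Take $\beta_\ell=8\pi\Lambda^{1/2}\rho_\ell(k)\rho_\ell(k')c_\ell$, so that $F=\sum c_\ell K_\ell$. Put $\xi_\ell=\Lambda^{1/2}r_\ell c_\ell$. Integrate Eq. (C1) over $[k_1,k_2]^2$. Condition 4, Eqs. (B3) and (B4), and Minkowski's inequality give

$$
\|\xi\|^2\lesssim c^TMc+|\xi|_*^2 . \tag{C8}
$$

Suppose that $\|\xi\|^2\lesssim c^TMc$ is false. Then there are sequences $c^{(n)}$ with $\|\xi^{(n)}\|=1$ and $c^{(n)T}Mc^{(n)}\to0$. A subsequence converges termwise to a limit $c$, with corresponding $\xi$. Since $\sum\Lambda^{-2}<\infty$, we have $|\xi^{(n)}-\xi|_*\to0$, and Eq. (C8) forces $c\ne0$.

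For $k_1<k_0<k_2$ and complex $|k|,|k'|\le k_0$, Eq. (B5) gives

$$
|c^{(n)}_\ell K_\ell|\lesssim\Lambda^{3/2}(k_0/k_2)^{2\ell}.
$$

Hence $\sum c_\ell^{(n)}K_\ell$ converges uniformly there to $\sum c_\ell K_\ell$, which is analytic in $k$ and $k'$. By Eq. (B3) this limit vanishes on $[k_1,k_0]^2$ for all $\phi$. It therefore vanishes identically.

Fix $\ell\ge4$. In the identity $\sum_{\ell'}c_{\ell'}K_{\ell'}=0$, extract the coefficient of $(kk')^{\ell-4}e^{i\ell\phi}$.

- Multipoles $\ell'>\ell$ do not contribute, because $g(\mathbf n)(\mathbf n\cdot\mathbf s)^{\ell-4}$ has degree $\ell$.
- Multipoles $\ell'<\ell$ do not contribute, because they contain no harmonic $e^{i\ell\phi}$.

With $\mathbf p=(1,i,0)$, the complex harmonic $Y_{\ell\ell}$ is proportional to $(\mathbf n\cdot\mathbf p)^\ell$. What remains is

$$
c_\ell\left|\int d^2n\,(\mathbf n\cdot\mathbf p)^\ell g(\mathbf n)(\mathbf n\cdot\mathbf s)^{\ell-4}\right|^2=0 .
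$$

Because $\mathbf p\cdot\mathbf p=0$, the integral is a nonzero multiple of $g_4(\mathbf p)(\mathbf p\cdot\mathbf s)^{\ell-4}$. This is nonzero by conditions 1 and 2. Thus $c_\ell=0$ for all $\ell\ge4$, and condition 3 gives $c=0$, a contradiction.

We conclude that $c^TMc\gtrsim\sum\Lambda r_\ell^2c_\ell^2$. Together with Eq. (B6), this proves Eq. (12), and Eq. (8) then gives Eq. (13). Both sides of Eq. (12) scale as the square of the weight, so $\kappa$ is invariant under rescaling.

### 3. The matching lower bound

If $\delta\ne0$, Lemma 1 holds for all $\phi$. The derivative of $J_j(y)/y^q$ is $O((1+y)^{-1/2})$, so

$$
|\hat K_\ell|\lesssim1,\qquad|\hat K_{\ell+2}-\hat K_\ell|\lesssim\Lambda^{-1/2}.
$$

Choose $c_\ell=1$ and $c_{\ell+2}=-\Lambda\rho_\ell(k_2)^2/[(\Lambda+2)\rho_{\ell+2}(k_2)^2]$, with all other entries zero. Then

$$
\sum_{\ell'}c_{\ell'}K_{\ell'}=8\pi\Lambda\rho_\ell(k)\rho_\ell(k')\left[\hat K_\ell-(kk'/k_2^2)^2\hat K_{\ell+2}\right].
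$$

The bracket is $O(\Lambda^{-1/2}+2k_2-k-k')$. Equations (B3) and (B4) give $c^TMc\lesssim\Lambda r_\ell^2$, and hence $V_\ell\gtrsim1/(\Lambda r_\ell^2)$.

It remains to reverse Eq. (B6). Choose $y_0$ with $\mathcal B(y_0)\neq0$. By Cauchy–Schwarz, $\hat K_\ell(k,k,0)\ge|\hat K_\ell(k,k,\phi)|$. At $\Theta=y_0/\Lambda$, the right side tends to $|\mathcal B(y_0)|$, uniformly in $k$. Thus $N_\ell^{-1}\gtrsim r_\ell$ for large $\ell$. The finitely many remaining $\ell$ have $N_\ell^{-1}>0$, because $M_{\ell\ell}>0$. Therefore $V_\ell\gtrsim N_\ell^2/(2\ell+1)$. ∎

## Appendix D: Proofs of Theorem 2 and Proposition 1

We use Carlson's theorem [22]. Let $\Phi(z)$ be analytic and of exponential type in $\operatorname{Re}z\ge0$, with $|\Phi(iy)|\le Ce^{\tau|y|}$ for some $\tau<\pi$. If $\Phi$ vanishes at $0,1,2,\dots$, then $\Phi\equiv0$.

Reversing a baseline multiplies $\gamma_{\ell m}$ by $(-1)^\ell$. We may therefore take every $\delta_I>0$.

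For complex $\nu$ with $\operatorname{Re}\nu\ge0$, define

$$
\tilde\jmath_\nu(r)=r^\nu\,{}_0F_1\!\left(;\nu+\tfrac32;-\tfrac{r^2}4\right),\qquad P_\nu(w)=\frac1\pi\int_0^\pi\left(w+i\sqrt{1-w^2}\cos\psi\right)^\nu d\psi .
$$

These functions are analytic in $\nu$. At integers they reduce to $(2\ell+1)!!\,j_\ell$ and $P_\ell$.

On the band, the power series gives $|\tilde\jmath_\nu^{(a)}|\lesssim(1+|\nu|)^ae^{C\operatorname{Re}\nu}$. Now let $\Theta_*<\Theta'<\pi/2$. For $w$ in a small complex neighborhood of $[\cos\Theta_*,1]$, the base in the integral has modulus at most $2$ and argument at most $\Theta'$ in absolute value. Cauchy's estimate then gives, for each fixed $j$,

$$
|P_\nu^{(j)}(w)|\lesssim2^{\operatorname{Re}\nu}e^{\Theta'|\operatorname{Im}\nu|},\qquad\cos\Theta_*\le w\le1 . \tag{D1}
$$

*Proof of Theorem 2.* Suppose that $V_{\ell_0}<\infty$. By Eqs. (8) and (B3), $K_{\ell_0}$ lies outside the closed span of the other $K_\ell$ of the same parity. Hence some square-integrable function $Q$ has nonzero inner product with $K_{\ell_0}$ and is orthogonal to all the others.

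Every baseline stays at an angle less than $45^\circ$ from the north polar axis. The angle between any two baseline positions is therefore at most some $\Theta_*<\pi/2$. Define

$$
u(\nu)=\sum_{I,J}\int W_IW_J\,Q\;\mathcal D^I_{\mathbf r}\mathcal D^J_{\mathbf r'}\left[\tilde\jmath_\nu(r)\tilde\jmath_\nu(r')P_\nu(\omega)\right].
$$

This function is analytic, and the chain rule and Eq. (D1) give

$$
|u(\nu)|\lesssim(1+|\nu|)^8e^{C\operatorname{Re}\nu+\Theta'|\operatorname{Im}\nu|}.
$$

It vanishes at $\ell_0+2,\ell_0+4,\dots$, but not at $\ell_0$. Since $2\Theta'<\pi$, Carlson's theorem applies to $\Phi(z)=z\,u(\ell_0+2z)$. It gives $u\equiv0$, a contradiction. ∎

*Proof of Proposition 1.* The variance $(\Gamma_L^{-1})_{\ell_0m,\ell_0m}$ is the inverse squared distance of $\gamma_{\ell_0m}$ from the span of the other retained responses. It is nondecreasing in $L$. If it stays bounded, some square-integrable function is orthogonal to $\gamma_{\ell_0+2,m},\gamma_{\ell_0+4,m},\dots$, but not to $\gamma_{\ell_0m}$.

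Up to normalization, $Y_{\ell m}(\mathbf n)$ is $P_\ell^{(|m|)}(n_z)$ times the real or imaginary part of $(n_x+in_y)^{|m|}$. In Eq. (B1), $P_\ell$ and its derivatives are therefore evaluated at $w=\sin\delta_I>0$, where Eq. (D1) applies. Replacing $j_\ell$ and $P_\ell$ by $\tilde\jmath_\nu$ and $P_\nu$ produces a function $u(\nu)$ with the same growth and zeros as above. The same contradiction follows. ∎

## Appendix E: The Hanford–Livingston baseline

The Earth-fixed directions are [23]

$$
\begin{aligned}
\mathbf X_H&=(-0.224,\ 0.800,\ 0.557),&\mathbf Y_H&=(-0.914,\ 0.026,\ -0.405),\\
\mathbf X_L&=(-0.955,\ -0.142,\ -0.262),&\mathbf Y_L&=(0.298,\ -0.488,\ -0.821),
\end{aligned}
$$

and $\mathbf s=(0.695,-0.554,-0.458)$. Thus $|\delta|=27^\circ$ and $\cos\delta=0.89$.

The four products $\mathbf s\cdot\mathbf u_i$ are $-0.93$, $-0.28$, $0.27$ and $-0.93$. The bisectors are unit vectors with polar components of magnitude less than $0.8$. Condition 2 therefore holds.

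The kernel $K_\ell$ contains sidereal harmonics only up to order $\ell$. For condition 3 it is thus enough that the monopole response, some dipole response, and the $(2,2)$ and $(3,3)$ responses do not vanish identically. By analyticity, it suffices to check one Taylor coefficient of each at $k=0$.

Put $\tau=\operatorname{tr}(D_1D_2)$ and $\mathbf p=(1,i,0)$. Writing an overbar for the sky average, the standard moments of $\mathbf n$ give

$$
\begin{aligned}
\overline{g}&=\tfrac25\tau,\\
\overline{g\,(\mathbf n\cdot\mathbf s)^2}&=\tfrac1{105}\left(22\tau-24\,\mathbf s^TD_1D_2\mathbf s\right),\\
\overline{g\,(\mathbf n\cdot\mathbf p)^2}&=-\tfrac8{35}\,\mathbf p^TD_1D_2\mathbf p,\\
\overline{g\,(\mathbf n\cdot\mathbf s)(\mathbf n\cdot\mathbf p)^3}&=\tfrac2{315}\big[(\mathbf s^TD_1\mathbf p)(\mathbf p^TD_2\mathbf p)+(\mathbf p^TD_1\mathbf p)(\mathbf s^TD_2\mathbf p)\\
&\qquad\quad-16(\mathbf p\cdot\mathbf s)\,\mathbf p^TD_1D_2\mathbf p\big].
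\end{aligned}
$$

The directions above give $\tau\approx-0.45$ and $|\mathbf p^TD_1D_2\mathbf p|\approx0.16$, so the first and third averages are nonzero. Each $D_i$ has largest singular value $1/2$. The second average is therefore nonzero, because $22|\tau|>6$. In the fourth, the first two terms total at most $\sqrt2$ in modulus, while the last exceeds $2.2$. Condition 3 follows.
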